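\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ups}{\Upsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\title[Principal evaluations for layered permutations]
{Principal evaluations of Schubert polynomials for layered permutations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v(n)$ be the largest value of $\mathfrak S_w(1,\ldots,1)$ over layered
permutations $w\in S_n$. Morales, Pak and Panova found the limit of
$n^{-2}\log v(n)$ and the limit shape of the maximizers. We give a short proof
of their theorem which uses no error terms and no numerical input. The new step
is an exchange inequality, which shows that the last layer of a maximizer is a
longest one.
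\end{abstract}

\maketitle

\section{Introduction}

An extremal problem with a recursive structure often turns, in the limit, into
the maximization of a function of one variable. The work then lies in
controlling the errors which pile up along the recursion. This note concerns a
problem on Schubert polynomials where that work can be skipped, thanks to one
exact inequality.

\subsection*{Main results}
For $w\in S_n$, let $\ell=\ell(w)$ be its number of inversions and $R(w)$ its
set of reduced words. By \emph{Macdonald's identity} \cite[(6.11)]{Mac}, the
principal evaluation of the Schubert polynomial $\mathfrak S_w$ is
\begin{equation}\label{eq:mac}
\Ups_w \,:=\, \mathfrak S_w(1,\ldots,1) \,=\,
\frac1{\ell!}\sum_{(a_1,\ldots,a_\ell)\in R(w)} a_1\cdots a_\ell\,.
\end{equation}
Stanley \cite{St} asked how fast $u(n):=\max_{w\in S_n}\Ups_w$ grows, and what
the maximizers look like. Setiabrata \cite{Se} recently showed that
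$n^{-2}\log u(n)$ converges. The limit is unknown, and the best lower bound for
it comes from the following family.

Cut $1,2,\ldots,n$ into intervals of positive lengths $b_k,\ldots,b_2,b_1$, from
left to right, and reverse each interval. The result is the \emph{layered
permutation} $w(b_k,\ldots,b_1)$, and the intervals are its \emph{layers}. Let
$v(n)$ be the maximum of $\Ups_w$ over layered $w\in S_n$, and call a layered
permutation \emph{optimal} if it attains this maximum. Merzon and Smirnov
\cite{MeS} conjectured that $u(n)=v(n)$. This fails at $n=17$, as Anderson,
Panova and Petrov \cite{APP} discovered.

\begin{theorem}[Morales--Pak--Panova {\cite[Thm.~1.3]{MPP}}]\label{thm:main}
With the constants $\al$ and $\ga$ defined below,
\[
\lim_{n\to\infty}\frac{\log_2 v(n)}{n^2}\,=\,\frac{\ga}{\log 2}
\,\approx\,0.2932362762.
\]
Furthermore, for any choice of optimal permutations $w(\ldots,b_2,b_1)\in S_n$
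and each fixed $i\ge1$, we have $b_i\sim\al^{i-1}(1-\al)\,n$ as $n\to\infty$.
\end{theorem}

The proof in \cite{MPP} rests on two-sided estimates for a product formula,
valid for all values of its parameters. These are carried through an induction
with explicit constants, and the one-variable maximization is settled with the
help of a plot and decimal values. We keep the recursion and the limiting
integral of \cite{MPP}, but need none of these three steps. Instead, we show that
moving a longer layer to the right past a shorter one increases $\Ups_w$
(Lemma~\ref{l:swap}). This forces the last layer of an optimal permutation to
have length of order~$n$. The recursion is then a contraction, and a plain
Riemann sum limit is all it requires. The same lemma disposes of a boundary case
which error bounds of order $n$ leave open, see~\S\ref{ss:end}.

We know of no other proof of Theorem~\ref{thm:main}. Zhang \cite{Z} derived from
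it an analogue at roots of unity. Related problems are studied in \cite{MMY} for
involutions, and in \cite{MPPY,PP} for Grothendieck polynomials; we have not been
able to consult the preprint~\cite{PP}.

\subsection*{Exact constants}
Logarithms are natural unless a base is shown, and $0\log0=0$. Following
\cite{MPP}, for $0\le x\le1$ put
\[
f(x)\,:=\,x^2\log x-\tfrac12(1-x)^2\log(1-x)-\tfrac12(1+x)^2\log(1+x)+2x\log2.
\]
Let $\al$ be the zero in $(0,1)$ of
\[
q(x)\,:=\,2xf(x)+(1-x^2)f'(x),
\qquad\text{and let}\qquad \ga\,:=\,\frac{f(\al)}{1-\al^2}\,.
\]
Lemma~\ref{l:max} shows that there is exactly one such zero. The values
$\al\approx0.4331818312$ and $\ga\approx0.2032558981$ play no role in the proof.

\subsection*{Outline of the paper}
Section~\ref{sec:back} recalls two classical formulas. Together with
\eqref{eq:mac}, they are all that we take on trust. Section~\ref{sec:proof}
contains the proof, and Section~\ref{sec:fin} compares it with earlier work.

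\section{Background}\label{sec:back}

\subsection{Permutations}
For $\sigma\in S_m$ and $\tau\in S_p$, write $\sigma\times\tau\in S_{m+p}$ for
the permutation $\sigma_1\ldots\sigma_m\,(m+\tau_1)\ldots(m+\tau_p)$. Let $1^m$
be the identity of $S_m$. The factorization of Schubert polynomials
\cite[(4.6)]{Mac} gives
\begin{equation}\label{eq:fact}
\Ups_{\sigma\times\tau}\,=\,\Ups_\sigma\cdot\Ups_{1^m\times\tau}\,.
\end{equation}

\subsection{Product formulas}
For $m\ge0$ and $p\ge1$, let $F(m,p):=\Ups_{1^m\times(p,\,p-1,\,\ldots,\,1)}$.

\begin{theorem}[Fomin--Kirillov \cite{FK}, Proctor \cite{Pr}]\label{thm:FK}
We have
\[
F(m,p)\,=\prod_{1\le i<j\le p}\frac{2m+i+j-1}{i+j-1}\,.
\]
\end{theorem}

By \eqref{eq:fact}, a layer of length $p$ preceded by $m$ entries contributes a
factor $F(m,p)$:
\begin{equation}\label{eq:prod}
\Ups_{w(b_k,\ldots,b_1)}\,=\,\prod_{i=1}^k F(b_k+\cdots+b_{i+1},\,b_i).
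\end{equation}
Put $v(0):=1$. Appending a layer to an optimal permutation in $S_m$ shows that
\begin{equation}\label{eq:rec}
v(n)\,\ge\,v(m)\,F(m,n-m)\qquad\text{for all }\ 0\le m<n.
\end{equation}
If $w(b_k,\ldots,b_1)\in S_n$ is optimal, then so is $w(b_k,\ldots,b_2)$, since
otherwise we could improve the first $k-1$ factors in \eqref{eq:prod}. Thus
\eqref{eq:rec} is an equality for $m=n-b_1$.

\section{Asymptotics of $v(n)$}\label{sec:proof}

\subsection{The outline}
Put $h(n):=n^{-2}\log v(n)$ and $h(0):=0$. When $m/n\to x$, the equality case of
\eqref{eq:rec} suggests the equation $L=x^2L+f(x)$ for the limit $L$ of $h(n)$.
This determines $L$ unless $x=1$. We first prove the bound which excludes $x=1$,
then identify $f$, and then maximize $f(x)/(1-x^2)$.

\subsection{Sorting the layers}

\begin{lemma}\label{l:swap}
For all integers $m\ge0$ and $p>r\ge1$, we have
\[
F(m,p)\,F(m+p,r)\,<\,F(m,r)\,F(m+r,p).
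\]
Consequently, every optimal $w(b_k,\ldots,b_1)$ satisfies
$b_1\ge b_2\ge\cdots\ge b_k$.
\end{lemma}

\begin{proof}
Let $N(m,p):=\prod_{1\le i<j\le p}(2m+i+j-1)$, so that $F(m,p)=N(m,p)/N(0,p)$.
In $N(m,p+r)$, the pairs with $j\le p$ give $N(m,p)$, and those with $i>p$ give
$N(m+p,r)$. Dividing out the remaining pairs, we get
\[
F(m,p)\,F(m+p,r)\,=\,\frac{N(m,p+r)}{N(0,p)\,N(0,r)}\
\prod_{i=1}^{p}\prod_{j=1}^{r}\frac1{(2m+p)+i+j-1}\,.
\]
Interchange $p$ and $r$. The first fraction and the multiset of sums $i+j$ stay
the same, while $2m+p$ drops to $2m+r$. This proves the inequality. The last
claim follows, since swapping two adjacent layers changes only their own two
factors in~\eqref{eq:prod}.
\end{proof}

Let $\eta(y):=y-y\log y$. This function is continuous and increasing on $[0,1]$,
with $\eta(0)=0$ and $\eta(1)=1$.

\begin{lemma}\label{l:long}
If $w=w(b_k,\ldots,b_1)\in S_n$ is optimal, then $0\le h(n)\le\eta(b_1/n)$.
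\end{lemma}

\begin{proof}
By Lemma~\ref{l:swap}, we have $\ell=\ell(w)=\sum_i\binom{b_i}2\le nb_1$. The sum
in \eqref{eq:mac} has at most $n^\ell$ terms, each at most $n^\ell$. As
$\ell!\ge(\ell/e)^\ell$, we obtain
\[
1\,\le\,v(n)\,\le\,\frac{n^{2\ell}}{\ell!}\,\le\,e^{\,n^2\eta(\ell/n^2)}
\,\le\,e^{\,n^2\eta(b_1/n)}.\qedhere
\]
\end{proof}

\subsection{A Riemann sum}

\begin{lemma}\label{l:sum}
If $0\le m<n$, $n\to\infty$ and $m/n\to x$, then
$n^{-2}\log F(m,n-m)\to f(x)$.
\end{lemma}

\begin{proof}
For $(s,t)\in(0,1]^2$, let $i=\lceil ns\rceil$ and $j=\lceil nt\rceil$. By
Theorem~\ref{thm:FK}, the quantity $n^{-2}\log F(m,n-m)$ is the integral of the
step function equal to $\log\bigl(1+\frac{2m}{i+j-1}\bigr)$ if $i<j\le n-m$, and
to $0$ otherwise. Since $i+j-1\ge nt$, this function lies between $0$ and the
integrable function $\log(1+2/t)$. By dominated convergence, the limit is
\[
I\,=\iint_{0<s<t<1-x}\bigl(\log(2x+s+t)-\log(s+t)\bigr)\,ds\,dt.
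\]
Let $\varphi(z):=\frac12z^2\log z$. Then $\varphi''(z)=\log z+\frac32$, so the
integrand equals $\varphi''(2x+s+t)-\varphi''(s+t)$. Integrating twice gives
\[
I\,=\,\tfrac12\bigl[\varphi(2)-2\varphi(1+x)+\varphi(2x)\bigr]
-\tfrac12\bigl[\varphi(2-2x)-2\varphi(1-x)\bigr].
\]
Since $\varphi(2z)=4\varphi(z)+2z^2\log2$, this is
$2\varphi(x)-\varphi(1-x)-\varphi(1+x)+2x\log2=f(x)$.
\end{proof}

\subsection{Optimizing constants}

\begin{lemma}\label{l:max}
The function $q$ has exactly one zero $\al$ in $(0,1)$. The function
$\rho(x):=f(x)/(1-x^2)$ attains its maximum on $[0,1)$ at $\al$ and nowhere else.
In particular, $\ga=\rho(\al)>\rho(0)=0$.
\end{lemma}

\begin{proof}
From $f'(x)=2x\log x+(1-x)\log(1-x)-(1+x)\log(1+x)+2\log2$ we get
\begin{align*}
q(x)&=2x\log x+(1-x)^2\log(1-x)-(1+x)^2\log(1+x)+2(1+x^2)\log2,\\
q'(x)&=2\log x-2(1-x)\log(1-x)-2(1+x)\log(1+x)+4x\log2,\\
q''(x)&=2/x+2\log(1-x)-2\log(1+x)+4\log2.
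\end{align*}
On $(0,1)$, the function $q''$ decreases strictly from $+\infty$ to $-\infty$. So
$q'$ rises from $-\infty$ and then falls to $q'(1)=0$; hence it is first negative
and then positive. So $q$ falls from $q(0)=2\log2$ and then rises to $q(1)=0$;
hence it is first positive and then negative, with a single zero in between. It
remains to note that $\rho'(x)=q(x)/(1-x^2)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose any optimal $w(\ldots,b_2,b_1)\in S_n$ for each $n$, and set
$m_n:=n-b_1$. Inequality \eqref{eq:rec} reads
\begin{equation}\label{eq:h}
h(n)\,\ge\,(m/n)^2\,h(m)\,+\,n^{-2}\log F(m,n-m),
\end{equation}
with equality for $m=m_n$. By Lemma~\ref{l:long}, both $L_-:=\liminf h(n)$ and
$L_+:=\limsup h(n)$ lie in $[0,1]$.

Take $m=\lfloor\al n\rfloor$ in \eqref{eq:h}. Lemma~\ref{l:sum} gives
$L_-\ge\al^2L_-+f(\al)$, that is, $L_-\ge\ga>0$.

Now consider any subsequence along which $h(n)\to L$ and $m_n/n\to x$. Then
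\begin{equation}\label{eq:key}
x<1\qquad\text{and}\qquad L\,\le\,x^2L_++f(x).
\end{equation}
Indeed, Lemma~\ref{l:long} gives $0<\ga\le L\le\eta(1-x)$, so $x\ne1$. The second
inequality follows from Lemma~\ref{l:sum} and the equality case of \eqref{eq:h}:
if $x>0$ then $m_n\to\infty$, and if $x=0$ we use that $h$ is bounded.

Apply \eqref{eq:key} to a subsequence with $L=L_+$. By Lemma~\ref{l:max}, we get
$L_+\le\rho(x)\le\ga$. Therefore $h(n)\to\ga$, which is the first assertion.

Next, let $x$ be any limit point of $m_n/n$. With $L=L_+=\ga$, the inequalities
\eqref{eq:key} say that $x<1$ and $\rho(x)\ge\ga$. Hence $x=\al$ by
Lemma~\ref{l:max}. Thus $b_1\sim(1-\al)n$, for every choice of optimal
permutations. Deleting the last layer leaves an optimal permutation, whose size
$m_n\sim\al n$ tends to infinity. By induction on $i$, deleting the last $i-1$
layers leaves an optimal permutation of size $\sim\al^{i-1}n$, and so its last
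layer has length $b_i\sim(1-\al)\,\al^{i-1}n$. \qed

\section{Final remarks}\label{sec:fin}

\subsection{}\label{ss:rate}
The estimates in \cite{MPP} also give a rate of convergence,
$\log v(n)=\ga n^2+O(n)$, see \cite[Lemma~3.5]{MPP}. This is not part of
Theorem~\ref{thm:main}, and our argument does not yield it. On the other hand,
Lemma~\ref{l:swap} is an exact statement for every $n$. The monotonicity of the
layers can be observed in the table for $n\le300$ in \cite{MPP}, but we have not
seen it proved before.

\subsection{}\label{ss:end}
The function $f(x)+\ga x^2$ takes its maximum value $\ga$ at $x=1$ as well as at
$x=\al$, and this second maximum matters. Appending a fixed point to an optimal
permutation in $S_{n-1}$ gives a layered $w\in S_n$ with $b_1=1$ and
$\log\Ups_w=\log v(n-1)=\ga n^2+O(n)$. Hence an estimate of this form cannot by
itself determine $b_1$. We do not see this case addressed in the proof of
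\cite[Lemma~3.5]{MPP}. Here it is excluded by Lemma~\ref{l:long}.

\subsection{}
An analogy between Theorem~\ref{thm:main} and the packing density of the pattern
$132$ was pointed out in \cite[\S4.3]{MPP}. In the theory of packing densities it
is standard to remove an extreme layer and maximize a ratio such as~$\rho$, see
\cite{AAHHS}. Comparisons which exchange adjacent layers are also used there, see
e.g.~\cite{KKNP}. Our contribution is the inequality in Lemma~\ref{l:swap}, and
its use in place of uniform error bounds.

\begin{thebibliography}{AAHHS}

\bibitem[AAHHS]{AAHHS}
M.~H. Albert, M.~D. Atkinson, C.~C. Handley, D.~A. Holton and W.~Stromquist,
On packing densities of permutations,
\emph{Electron. J. Combin.} \textbf{9} (2002), R5.

\bibitem[APP]{APP}
D.~Anderson, G.~Panova and L.~Petrov,
Computation and sampling for Schubert specializations, arXiv:2603.20104.

\bibitem[FK]{FK}
S.~Fomin and A.~N. Kirillov, Reduced words and plane partitions,
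\emph{J. Algebraic Combin.} \textbf{6} (1997), 311--319.

\bibitem[KKNP]{KKNP}
A.~Kabela, D.~Kr\'al', J.~A. Noel and T.~Pierron,
Density maximizers of layered permutations,
\emph{Electron. J. Combin.} \textbf{29} (2022), P3.56.

\bibitem[Mac]{Mac}
I.~G. Macdonald, \emph{Notes on Schubert polynomials},
LaCIM, UQAM, Montr\'eal, 1991.

\bibitem[MMY]{MMY}
E.~Marberg, A.~H. Morales and T.~Yu,
Bumpless pipe dreams for involutions and shifted plane partitions,
arXiv:2611.19371.

\bibitem[MeS]{MeS}
G.~Merzon and E.~Smirnov,
Determinantal identities for flagged Schur and Schubert polynomials,
\emph{Eur. J. Math.} \textbf{2} (2016), 227--245.

\bibitem[MPP]{MPP}
A.~H. Morales, I.~Pak and G.~Panova,
Asymptotics of principal evaluations of Schubert polynomials for layered
permutations, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 1377--1389.
Our references are to the version arXiv:1805.04341.

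\bibitem[MPPY]{MPPY}
A.~H. Morales, G.~Panova, L.~Petrov and D.~Yeliussizov,
Grothendieck shenanigans: permutons from pipe dreams via integrable probability,
arXiv:2407.21653.

\bibitem[PP]{PP}
G.~Panova and L.~Petrov,
Asymptotics of principal evaluations of $\beta$-Grothendieck polynomials at
layered permutations, preprint (2026), as cited in \cite{Se}.

\bibitem[Pr]{Pr}
R.~A. Proctor, Odd symplectic groups,
\emph{Invent. Math.} \textbf{92} (1988), 307--332.

\bibitem[Se]{Se}
L.~Setiabrata,
Existence of asymptotic growth rate of principal specializations of Schubert
polynomials, arXiv:2612.42408.

\bibitem[St]{St}
R.~P. Stanley, Some Schubert shenanigans, arXiv:1704.00851.

\bibitem[Z]{Z}
N.~Zhang,
Principal specializations of Schubert polynomials, multi-layered permutations and
asymptotics, arXiv:2311.04487.

\end{thebibliography}

\end{document}
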